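\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathsf L}
\newcommand{\RR}{\mathsf R}
\newcommand{\stc}{\operatorname{sc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\acc}{\mathsf{accept}}
\newcommand{\rej}{\mathsf{reject}}
\title{An Elementary Proof of the Factor-Two Bound for\\
Complementing Two-Way Deterministic Finite Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Arif proved that, for every $n\ge22$, some ternary language needs exactly
$n$ states in a two-way deterministic finite automaton while its
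complement needs exactly $2n$. We give a short elementary proof. It
replaces the semigroup and alternating-group arguments by a count of
cycles on the powers of one word, and it obtains the matching complement
from two copies of the witness. The only outside ingredient is Bertrand's
postulate. The proof works for every $n\ge20$, and also over two letters.
\end{abstract}

\section{Introduction}\label{sec:intro}

A deterministic machine that always halts is complemented by reversing
its verdict. A two-way deterministic finite automaton (2DFA) may instead
reject by running forever, and an automaton for the complement has to
accept such inputs in finite time. Refining a method of
Sipser~\cite{Sipser}, Geffert, Mereghetti, and Pighizzini (GMP) showed
that $4n$ states suffice to complement an $n$-state 2DFA, and left open
whether more than $n$ are ever needed~\cite{GMP}. Arif~\cite{Arif}
settled this with languages of state complexity $n$ whose complements
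have state complexity $2n$.

His proof extracts a group from the semigroup of interval behaviors of a
small complementing automaton. It then determines how this group can act
on fewer than $2n$ points, using a theorem on primitive subgroups of
alternating groups. We prove the same theorem without either step.

Write $n$ as a sum of distinct primes, and take a word $x$ that permutes
the states of the witness in cycles of these lengths. Any automaton that
crosses a long power of $x$ settles into a periodic motion, advancing by
a fixed number of copies of $x$ in each period. These \emph{winding
numbers} add up to at most the number of states, and each of our primes
must divide one of them. With fewer than $2n$ states, some prime $p$ is
therefore served by a single motion, of winding number exactly $p$.

Such an automaton can learn about an exponent modulo $p$ in only one way.
It enters the block with a residue, and it leaves knowing just the sum of
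this residue and the exponent. We use inputs with three blocks, arranged
so that in an accepted input any two exponents determine the third
modulo $p$. A shortcut argument shows that an accepting run queries each
block once. This forces a uniformity among the accepted triples that the
complement of our language does not have.

\paragraph{Related work.}
Several ideas come from~\cite{Arif}: a witness with two banks of states
and two rounds, the counting of states at one cell, and the reduction to
a controller that remembers only its latest answer. We change the
transitions and the bank sizes, so our languages differ from Arif's. His
general upper bound in terms of incoming directions is neither used nor
reproved. In a later paper~\cite{ArifExact} he shows that $4n-3$ is the
exact cost of complementation in GMP's model for $n\ge93$. That proof
uses an alphabet growing with $n$, again relies on alternating groups,
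and includes an exhaustive computation.

The periodic behavior of a 2DFA on powers of a letter or word is known;
see Chrobak~\cite{Chrobak} and Kunc and Okhotin~\cite{KOperiod}.
Section~\ref{sec:blocks} proves the form we need. Kunc and
Okhotin~\cite{KOunion} also used partitions into powers of distinct
primes to obtain exact state bounds for unary two-way automata.
Lemma~\ref{lem:primes} adapts an argument of Richert~\cite{Richert}.
What we add is the use of a single prime cycle to obstruct
complementation, through the three-block test of
Section~\ref{sec:lower}, and a witness whose complement needs no
backward search.

\section{Preliminaries and main result}\label{sec:model}

\subsection{The model}

We keep the conventions of~\cite{Arif}. A 2DFA
$(Q,\Sigma,\delta,q_0,q_f)$ has a partial transition function
\[
 \delta:Q\times(\Sigma\sqcup\{\LL,\RR\})\rightharpoonup Q\times\{-1,+1\}.
\]
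On input $w$ the tape holds $\LL w\RR$, with $\LL$ in cell $0$, and moves
from the endmarkers point inward. The run starts on $\LL$ in state $q_0$.
It accepts as soon as the head is on $\LL$ in state $q_f$. Every other
run, finite or infinite, rejects. All states are counted.

We write $[t]=\{1,\ldots,t\}$, $\Sym_t$ for its symmetric group, and
$\ZZ_t$ for the integers modulo $t$. In a product of permutations the
rightmost factor acts first.

\subsection{The theorem}

Let $\stc(L)$ be the least number of states of a 2DFA for $L$. Put
$\Sigma=\{\mathtt A,\mathtt B,\mathtt C\}$ and
$\overline L=\Sigma^*\setminus L$, and let $C_3(n)$ be the maximum of
$\stc(\overline L)$ over all $L\subseteq\Sigma^*$ with $\stc(L)\le n$.
For $n\ge22$ the following is the main theorem of~\cite{Arif}.

\begin{theorem}[Factor two]\label{thm:main}
For each $n\ge20$ there is an explicit $n$-state 2DFA over $\Sigma$
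recognizing a language $K_n$ with
\[
 \stc(K_n)=n,\qquad \stc(\overline{K_n})=2n.
\]
In particular, $C_3(n)\ge2n$. The lower bounds hold for all 2DFAs,
halting or not.
\end{theorem}

\section{The permutation witness}\label{sec:witness}

\subsection{The automaton and its language}

Let $k,\ell\ge5$. On $[t]$, for $t\in\{k,\ell\}$, let $c$ be the cyclic
shift with $c(1)=t$ and $c(i)=i-1$ for $i>1$, and let $\tau=(4\ 5)$.
Each letter $a$ has permutations $\varphi_a\in\Sym_k$ and
$\psi_a\in\Sym_\ell$:
\[
\begin{array}{c|ccc}
 a&\mathtt A&\mathtt B&\mathtt C\\ \hline
 \varphi_a&c&c\tau&c\\
 \psi_a&c&c&c\tau
\end{array}
\]
Note that
\begin{equation}\label{eq:step}
 \psi_a(2)=1\quad\text{and}\quad\psi_a(3)=2\qquad\text{for every letter }a.
\end{equation}
Put $\chi(i)=2$ for $i\in\{2,3\}$ and $\chi(i)=1$ otherwise.

The automaton $A_{k,\ell}$ has a \emph{forward bank} of states
$P_1,\ldots,P_k$ and a \emph{backward bank} $Q_1,\ldots,Q_\ell$. It starts
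in $P_1$, and its final state is $Q_1$. On letters and on $\RR$ it moves by
\begin{equation}\label{eq:scan}
\begin{gathered}
 \delta(P_i,a)=(P_{\varphi_a(i)},+1),\qquad
 \delta(Q_j,a)=(Q_{\psi_a(j)},-1),\\
 \delta(P_i,\RR)=(Q_{\chi(i)},-1).
\end{gathered}
\end{equation}
Its only other transitions are
\[
 \delta(P_1,\LL)=(P_1,+1),\qquad
 \delta(Q_j,\LL)=\begin{cases}(P_2,+1),&j\in\{2,3\},\\
                              (Q_2,+1),&j\ge4.\end{cases}
\]
A word $w=a_1\cdots a_r$ \emph{acts} on the two banks by
$f_w=\varphi_{a_r}\cdots\varphi_{a_1}$ and
$g_w=\psi_{a_1}\cdots\psi_{a_r}$. The \emph{round from $i$} starts in
cell $1$ in state $P_i$, travels to $\RR$, and comes back to $\LL$ in the
state $Q_j$ with $j=g_w(\chi(f_w(i)))$. It \emph{fails} if $j\in\{2,3\}$.

\begin{lemma}[Rejected words]\label{lem:language}
$A_{k,\ell}$ rejects $w$ if and only if the rounds from $1$ and from $2$
both fail. If $w$ acts as $\pi$ on one bank and as the identity on the
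other, this happens if and only if $\pi\{1,2\}=\{2,3\}$.
\end{lemma}
\begin{proof}
On the empty word the round from $1$ ends in $Q_1$ and accepts. On any
other word, a round ending in $Q_j$ with $j\ge4$ leads to acceptance two
steps later, by~\eqref{eq:step}. So the automaton accepts once a round
does not fail. Its first round is from $1$, and all later ones are from
$2$. This proves the first claim. If $g_w=\id$, the round from $i$ fails
exactly when $f_w(i)\in\{2,3\}$. If $f_w=\id$ and $i\in\{1,2\}$, then
$\chi(i)=i$, so it fails exactly when $g_w(i)\in\{2,3\}$.
\end{proof}

\subsection{Words for all pairs of permutations}

\begin{lemma}[Generation]\label{lem:generation}
Every pair in $\Sym_k\times\Sym_\ell$ equals $(f_w,g_w)$ for some word $w$.
\end{lemma}
\begin{proof}
Put $\theta(w)=(f_w,g_w^{-1})$. Since $\theta(uv)=\theta(v)\theta(u)$,
the image of $\theta$ is a subgroup of the finite group
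$\Sym_k\times\Sym_\ell$. It contains
$\theta(\mathtt A)^{-1}\theta(\mathtt B)=(\tau,\id)$ and
$\theta(\mathtt C)\theta(\mathtt A)^{-1}=(\id,\tau)$. Conjugating these
by powers of $\theta(\mathtt A)=(c,c^{-1})$ gives every adjacent
transposition in either coordinate.
\end{proof}

\section{Periodic blocks and winding numbers}\label{sec:blocks}

Fix any 2DFA $M$, with a set $Q$ of $m$ states, and a word $x$ of length
$d\ge1$. Let $M$ run on the two-way infinite tape $\cdots xxx\cdots$, where
a copy of $x$ starts at each multiple of $d$. With positions reduced
modulo $d$, one step of $M$ is a partial map on $Q\times\ZZ_d$. One turn
around a cycle $Z$ of this map displaces the head by $\pm\omega(Z)d$
cells, for an integer $\omega(Z)\ge0$. If $\omega(Z)>0$, we call $Z$ a
\emph{moving cycle} and $\omega(Z)$ its \emph{winding number}. Winding
numbers are always listed with multiplicity, one for each moving cycle.

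\begin{lemma}[Total winding]\label{lem:total}
The winding numbers have sum at most $m$.
\end{lemma}
\begin{proof}
In one turn around $Z$ the head makes moves from at least $\omega(Z)d$
consecutive cells. Hence $Z$ contains at least $\omega(Z)$ of the $m$
points of $Q\times\{0\}$. Distinct cycles are disjoint.
\end{proof}

An \emph{entry} into a block $x^j$ is a side and a state; it starts $M$
in that state on the outermost cell of that side. Its \emph{outcome} is
the side and state in which $M$ first leaves the block, or ``no exit'' if
$M$ halts or loops inside. No run can accept inside a block.

\begin{lemma}[Long blocks]\label{lem:blocks}
Each moving cycle $Z$ has a function $e_Z$ from $\ZZ$ to (side, state)
pairs, periodic with period $\omega(Z)$, such that every entry is of one
of two kinds.
\begin{enumerate}
\item[(a)] Its outcome on $x^j$ is the same for all large $j$.
\item[(b)] For some moving cycle $Z$ and some integer $a$, its outcome on
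$x^j$ is $e_Z(a+j)$ for all large $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
We treat rightward cycles and left entries; leftward cycles and right
entries are their mirror images. Unroll a rightward cycle $Z$ into a
computation $\Gamma_Z$ on the infinite tape, infinite in both directions
of time. Its head comes from $-\infty$ and goes to $+\infty$. Let
$e_Z(j)$ consist of the right side and the state in which $\Gamma_Z$
first reaches cell $jd$. A shift by $\omega(Z)d$ cells maps $\Gamma_Z$ to
itself, so $e_Z$ has period $\omega(Z)$.

Given a left entry, start $M$ in its state at cell $0$ of the infinite
tape, and regard cells $0,\ldots,jd-1$ as the block. If the run ever
reaches cell $-1$, or visits only finitely many cells, then (a) holds.
Otherwise it eventually follows a cycle $Z$, which must move rightward.
Thus some configuration of the run, shifted by $ad$ cells for an integer
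$a$, lies on $\Gamma_Z$. Before this configuration, both computations
stay to the left of some cell. After it, they agree up to the shift. So
for large $j$ the run first reaches cell $jd$ in the state in which
$\Gamma_Z$ first reaches cell $(a+j)d$, and (b) holds.
\end{proof}

\section{Sums of distinct primes}\label{sec:primes}

Call a finite set of odd primes \emph{admissible} if it has at least two
members greater than $3$ and does not contain both $3$ and $5$.

\begin{lemma}[Admissible partitions]\label{lem:primes}
Every $n\ge20$ is the sum of an admissible set.
\end{lemma}
\begin{proof}
We show by induction on the prime $q\ge23$ that each $n$ with
$20\le n<20+q$ is the sum of an admissible set of primes below $q$. For
$q=23$, start from
\begin{gather*}
 18=7+11,\quad 20=7+13,\quad 24=7+17,\quad 26=7+19,\\
 28=11+17,\quad 30=11+19,\quad 32=13+19,\quad 36=17+19,\\
 31=7+11+13,\quad 35=7+11+17,\quad 37=7+11+19.
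\end{gather*}
Adjoining $3$ to suitable sums gives $21,23,27,29,33,34,38,39,40$.
Adjoining $5$ instead gives $25,41,42$, and $22=5+17$.

The next prime $q'$ after $q$ is less than $2q$, by Bertrand's postulate.
If $20+q\le n<20+q'$, then $20\le n-q<20+q$, and we adjoin $q$ to a set
for $n-q$.
\end{proof}

Given $n\ge20$, let $\Pi$ be the lexicographically first admissible set
with sum $n$. Put
\[
 \ell=\max\Pi,\qquad k=n-\ell.
\]
Then $k,\ell\ge5$, and we define $K_n$ to be the language of $A_{k,\ell}$.

\begin{lemma}[Isolation of one prime]\label{lem:isolation}
Let $\omega_1,\ldots,\omega_r$ be positive integers with sum $S$, and
suppose that each $p\in\Pi$ divides at least one of them. Then $S\ge n$.
If $S<2n$, then some $p\in\Pi$ divides $\omega_i$ for exactly one $i$,
and this $\omega_i$ equals $p$.
\end{lemma}
\begin{proof}
Distinct $p,q\in\Pi$ satisfy $(p-2)(q-2)\ge4$, that is, $pq\ge2(p+q)$.
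A further prime factor $p'$ raises such a product by more than $2p'$. So
the product of two or more members of $\Pi$ is at least twice their sum.

Let each $\omega_i$ pay every $p\in\Pi$ that divides it, the amount being
$p$ if $\omega_i=p$ and $2p$ otherwise. It pays at most $\omega_i$ in all:
this is clear if it pays at most one prime, and was just shown otherwise.
Every $p$ receives at least $p$, so $S\ge n$. If $S<2n$, some $p$ receives
less than $2p$, and this $p$ is as claimed.
\end{proof}

\section{Rotation queries and the lower bounds}\label{sec:lower}

\subsection{Controllers with three unknowns}

Let $p$ be an odd prime. An \emph{instruction} is $\acc$, $\rej$, or a
\emph{query} $(i,a)\in[3]\times\ZZ_p$. A \emph{controller} consists of an
initial instruction and an instruction $\nxt(i,b)$ for each
$(i,b)\in[3]\times\ZZ_p$. On input $s=(s_1,s_2,s_3)\in\ZZ_p^3$, the query
$(i,a)$ receives the \emph{answer} $b=a+s_i$, and the run continues with
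$\nxt(i,b)$. The input is accepted if the run reaches $\acc$.

Call $F\subseteq\ZZ_p^3$ \emph{rigid} if no two of its members differ in
exactly one coordinate. Its \emph{$i$-fibers} are the nonempty sets of
the form $\{s\in F:s_i=v\}$.

\begin{lemma}[Equal fibers]\label{lem:fibers}
If the set $F$ of inputs accepted by a controller is nonempty and rigid,
then for some $i$ all $i$-fibers of $F$ have the same size.
\end{lemma}
\begin{proof}
We first show that the run on any $s\in F$ queries each coordinate $i$
exactly once. It does so at least once, since otherwise $s_i$ could be
changed freely. Let $(i,a)$ be its first query on this coordinate, and
$b$ the answer to its last one. Replacing $s_i$ by $b-a$ makes the run
skip from that first query straight to that last answer, and then accept
as before. By rigidity, $s_i=b-a$. So the first query already receives
the answer $b$, after which coordinate $i$ is never queried again.

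Renumber the coordinates so that one accepting run queries them in the
order $1,2,3$. Then every run begins with coordinate $1$, and
$Y_3=\{b:\nxt(3,b)=\acc\}$ is nonempty. No $\nxt(1,b)$ is a query on
coordinate $3$, for then suitable $s_1$ and $s_3$ would give an accepting
run that omits coordinate $2$. Hence all accepting runs use the order
$1,2,3$.

For $i=1,2$, let $Y_i$ be the set of $b$ for which $\nxt(i,b)$ is a query
on coordinate $i+1$. A run accepts exactly when its first three answers
lie in $Y_1,Y_2,Y_3$ respectively. Once $s_1$ gives an answer in $Y_1$,
each pair of further answers in $Y_2\times Y_3$ is produced by exactly
one pair $(s_2,s_3)$. Thus every $1$-fiber has size $|Y_2||Y_3|$.
\end{proof}

\subsection{A test with unequal fibers}

On a set of at least four points, labeled $0,1,2,3,\ldots$, let
$\rho=(0\ 1\ \cdots\ p-1)$, $\sigma=(2\ 3)$, and $E=\{0,1\}$. When $p=3$,
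the point $3$ lies outside the cycle. Define
\begin{equation}\label{eq:test}
 F_p=\{s\in\ZZ_p^3:\rho^{s_3}\sigma\rho^{s_2}\sigma\rho^{s_1}E=E\}.
\end{equation}

\begin{lemma}[The obstruction]\label{lem:obstruction}
$F_p$ is a nonempty proper subset of $\ZZ_p^3$, and it is not the
accepted set of any controller.
\end{lemma}
\begin{proof}
Call the $p$ pairs $E_a=\rho^aE$ \emph{edges}. The condition
in~\eqref{eq:test} reads
\begin{equation}\label{eq:edges}
 \rho^{s_2}(\sigma E_{s_1})=\sigma E_{-s_3}.
\end{equation}
The transposition $\sigma$ fixes $p-2$ edges. It maps the other two to
$\{1,3\}$ and $\{2,4\}$ if $p\ge5$, and to $\{0,3\}$ and $\{1,3\}$ if
$p=3$. In either case these two images are not edges, and $\rho$ carries
the first to the second.

No pair $\sigma E_a$ is fixed by $\rho$, so each has $p$ distinct images
under the powers of $\rho$. Hence any two coordinates of a solution
of~\eqref{eq:edges} determine the third, and $F_p$ is rigid. Moreover,
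$(s_1,s_3)$ extends to a solution exactly when $\sigma$ fixes both of
$E_{s_1},E_{-s_3}$ or moves both. Therefore
\[
 |F_p|=(p-2)^2+4,
\]
and the different sizes $p-2$ and $2$ both occur among the $1$-fibers and
among the $3$-fibers. The $2$-fiber with $s_2=0$ has size $p$. Since
$|F_p|\equiv8\not\equiv0\pmod p$, the $2$-fibers cannot all have this
size. Lemma~\ref{lem:fibers} now excludes every controller.
\end{proof}

\subsection{The two lower bounds}

By Lemma~\ref{lem:generation}, choose a word $x$ such that $g_x$ is an
$\ell$-cycle and $f_x$ has one cycle of each length in
$\Pi\setminus\{\ell\}$. This word is nonempty.

\begin{theorem}\label{thm:lower}
Let $M$ be a 2DFA, and let $S$ be the sum of those of its winding numbers
on $x$ that exceed $1$. If $M$ recognizes $K_n$, then $S\ge n$. If $M$
recognizes $\overline{K_n}$, then $S\ge2n$.
\end{theorem}
\begin{proof}
Let $M$ recognize either language, and let $p\in\Pi$.

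\emph{The test words.} Let $D$ be the product of the other members of
$\Pi$ and of all winding numbers not divisible by $p$. Then $p\nmid D$, so
$x^D$ acts as a $p$-cycle $\rho$ on one bank and as the identity on the
other. Call the former bank \emph{active}, and define $\sigma$ and $E$ on
it from $\rho$ as in~\eqref{eq:test}. In the original numbering of this
bank, choose permutations $\alpha,\beta$ with $\alpha\{1,2\}=E$ and
$\beta E=\{2,3\}$. For $\pi\in\{\alpha,\sigma,\beta\}$,
Lemma~\ref{lem:generation} gives a word $U_\pi$ acting as $\pi$ on the
active bank and as the identity on the other. For $v\in\ZZ_p$, put
$X_v=x^{Dj}$, where $j\equiv v\pmod p$ is so large that
Lemma~\ref{lem:blocks} applies to all entries. Define
\[
 W(s)=U_\alpha\,X_{s_1}\,U_\sigma\,X_{s_2}\,U_\sigma\,X_{s_3}\,U_\beta,
\]
taking the seven factors in the opposite order if the backward bank is
active. This word acts as
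$\beta\rho^{s_3}\sigma\rho^{s_2}\sigma\rho^{s_1}\alpha$ on the active
bank and as the identity on the other. By Lemma~\ref{lem:language},
\begin{equation}\label{eq:reduction}
 W(s)\in\overline{K_n}\quad\Longleftrightarrow\quad s\in F_p.
\end{equation}

\emph{Every prime is needed.} Call an entry \emph{variable} if it is of
kind (b) in Lemma~\ref{lem:blocks} for a moving cycle $Z$ with
$p\mid\omega(Z)$. By the choice of $D$, any other entry has the same
outcome on all the blocks $X_v$. If $p$ divided no winding number, $M$
would thus give the same verdict on all words $W(s)$. This
contradicts~\eqref{eq:reduction}, as $F_p$ is nonempty and proper. So each
$p\in\Pi$ divides a winding number, and $S\ge n$ by
Lemma~\ref{lem:isolation}.

\emph{One cycle does not suffice for the complement.} Suppose that $M$
recognizes $\overline{K_n}$ and $S<2n$. By Lemma~\ref{lem:isolation}, we
can choose $p$ so that just one moving cycle $Z$ has $p\mid\omega(Z)$, and
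$\omega(Z)=p$. As $D$ is invertible modulo $p$, each variable entry has a
label $a\in\ZZ_p$ such that its outcome on $X_v$ is $e_Z(D(a+v))$ for all
$v$. In the run on $W(s)$, regard such an entry into the block carrying
$s_i$ as the query $(i,a)$. The side and state in which $M$ leaves this
block are $e_Z(Db)$, where $b=a+s_i$ is the answer.

Follow $M$ from this exit until it accepts or makes another variable
entry. Let $\nxt(i,b)$ be $\acc$ or the corresponding query, and let it be
$\rej$ if neither happens. During this stretch $M$ meets only the
endmarkers, the fixed words $U_\pi$, and entries with fixed outcomes.
Hence $\nxt(i,b)$ does not depend on $s$. Obtain the initial instruction
in the same way from the initial configuration. The resulting controller
accepts $s$ exactly when $M$ accepts $W(s)$. By~\eqref{eq:reduction} its
accepted set is $F_p$, contrary to Lemma~\ref{lem:obstruction}.
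\end{proof}

\section{A halting complement from two copies}\label{sec:upper}

\begin{lemma}[Counting rounds]\label{lem:upper}
$\overline{K_n}$ is recognized by a halting 2DFA with $2n$ states.
\end{lemma}
\begin{proof}
Take the states $P_i,Q_j$ and a second copy $P'_i,Q'_j$. Within each copy
use the transitions~\eqref{eq:scan}. The initial state is $P_1$, the
final state is $Q'_2$, and the only other transitions are
\[
 (P_1,\LL)\mapsto(P_1,+1),\qquad
 (Q_2,\LL),(Q_3,\LL)\mapsto(P'_2,+1),\qquad
 (Q'_3,\LL)\mapsto(Q'_3,+1).
\]
The first copy performs the round from $1$, and the automaton halts and
rejects unless this round fails. If it fails, the input is nonempty, and
the second copy performs the round from $2$. An arrival at $\LL$ in
$Q'_2$ accepts. An arrival in $Q'_3$ accepts two steps later,
by~\eqref{eq:step}. Any other arrival halts and rejects. So the automaton
accepts exactly when both rounds fail, as Lemma~\ref{lem:language}
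requires.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The automaton $A_{k,\ell}$ has $k+\ell=n$ states, and
Lemma~\ref{lem:upper} gives $\stc(\overline{K_n})\le2n$. By
Lemma~\ref{lem:total}, the sum $S$ in Theorem~\ref{thm:lower} is at most
the number of states of $M$. This gives both lower bounds.
\end{proof}

\section{Two letters and GMP's acceptance convention}\label{sec:variants}

\begin{corollary}\label{cor:binary}
Theorem~\ref{thm:main} also holds over the alphabet
$\{\mathtt A,\mathtt B\}$.
\end{corollary}
\begin{proof}
The table of letters was used only through~\eqref{eq:step} and
Lemma~\ref{lem:generation}. We obtain both with the odd-order generators
of~\cite[Section~3]{Arif}. Let $\eta=(k-1\ \,k)$, and let $\gamma$ be
$(1\ 2\ \cdots\ k)$ for odd $k$ and $(1\ 2\ \cdots\ k-1)$ for even $k$.
The conjugates of $\eta$ by powers of $\gamma$ generate $\Sym_k$. Put
$(\varphi_{\mathtt A},\psi_{\mathtt A})=(\eta,c)$ and
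$(\varphi_{\mathtt B},\psi_{\mathtt B})=(\gamma\eta,c\tau)$, so
that~\eqref{eq:step} holds. The image of $\theta$ contains
$\theta(\mathtt A)=(\eta,c^{-1})$ and
$\theta(\mathtt B)\theta(\mathtt A)^{-1}=(\gamma,\tau)$. Since $\ell$ is
odd, each of these pairs has one coordinate of order two and one of odd
order. Their powers therefore include $(\eta,\id)$, $(\gamma,\id)$,
$(\id,c)$, and $(\id,\tau)$, which generate $\Sym_k\times\Sym_\ell$.
\end{proof}

GMP's automata may make stationary moves, and they accept on entering
any of their final states, wherever the head is. The next statement was
proved in~\cite{Arif} for three letters and $N\ge23$. As there, the extra
state is the one that carries the head home after acceptance.

\begin{corollary}\label{cor:gmp}
For $N\ge21$, the language $K_{N-1}$, over either two or three letters,
has state complexity $N$ in GMP's model, and its complement has state
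complexity $2N-1$.
\end{corollary}
\begin{proof}
Put $n=N-1$. To each of our two automata add a new state, make it the only
final state, and enter it from the old accepting configuration. This
gives the upper bounds $n+1$ and $2n+1$.

For the lower bounds we use the normal form of~\cite[Lemma~3.1]{GMP}. An
automaton for a language other than $\emptyset$ and $\Sigma^*$ can be
made, without extra states, to have no stationary moves and a single
final state, which sweeps left to $\LL$ and halts there. It then
recognizes the same language in our model. Its final state forms a moving
cycle of winding number $1$, which is not counted in $S$. By
Lemma~\ref{lem:total} it has at least $S+1$ states, and
Theorem~\ref{thm:lower} finishes the proof.
\end{proof}

\section{Conclusion}

The factor two can be accounted for one prime at a time. Each prime $p$
in the partition of $n$ costs $p$ states in a recognizer of $K_n$ and
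$2p$ states in a recognizer of its complement. The argument needs only
two letters. It does not decide whether a fixed alphabet can reach the
factor four that~\cite{ArifExact} attains with growing alphabets.

\end{document}
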